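\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\CA{\mathcal A}
\def\CD{\mathcal D}
\def\CF{\mathcal F}
\def\AR{\mathcal A_R(x)}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The threshold for better than square-root cancellation]{A short proof of the threshold for better than square-root cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu showed that the sum of a Steinhaus random multiplicative function over the $R$-rough integers up to $x$ has better than square-root cancellation exactly when $\log\log R=o(\sqrt{\log\log x})$. We give a short proof of both halves of his theorem, without Gaussian approximation or the theory of multiplicative chaos. The upper bound comes from stopping a single martingale, and is free of the term $\log\log\log x$ in the original estimate.
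\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a Steinhaus random multiplicative function: the values $f(p)$ at primes are independent and uniform on the unit circle, and $f$ is completely multiplicative. The variables $f(n)$ are orthonormal, so one might expect their sum over a finite set $\CA$ to have size $\sqrt{|\CA|}$. Settling a conjecture of Helson, Harper \cite{HarperLow} showed that the full sum is smaller:
\begin{equation}\label{eq:harper}
\E\Big|\sum_{n\le x}f(n)\Big|\asymp\frac{\sqrt x}{(\log\log x)^{1/4}}.
\end{equation}
Xu \cite{Xu} then found how many small primes must be discarded before this extra cancellation is lost. A similar transition takes place in short intervals; see \cite{HSX} and the references there.

The proofs in \cite{HarperLow,Xu} impose barriers on random Euler products at all points of a fine mesh. They then compare the logarithms of these products with Gaussian random walks and apply a ballot theorem. Two shorter proofs of the upper bound in \eqref{eq:harper} have since appeared. Gorodetsky and Wong \cite{GW} deduce it from a coupling of Saksman and Webb and from results on critical Gaussian multiplicative chaos. Hamdan \cite{Hamdan} studies level sets of the Euler product, using barriers, chaining, a Gaussian comparison and a ballot estimate. In this note we replace that machinery by a few elementary inequalities, which are uniform in the number of discarded primes.

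\subsection{Main results}
For $R\ge2$, let $\AR$ be the set of positive integers $n\le x$ with no prime factor below $R$. We prove the following.

\begin{theorem}\label{thm:upper}
For all large $x$ and all $R\ge2$,
\[
\E\Big|\sum_{n\in\AR}f(n)\Big|\ll\sqrt{|\AR|}\,\Big(\frac{1+\log\log R}{\sqrt{\log\log x}}\Big)^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $c>0$. If $x$ is large and $\log\log R\ge c\sqrt{\log\log x}$, then
\[
\E\Big|\sum_{n\in\AR}f(n)\Big|\gg_c\sqrt{|\AR|}.
\]
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{Xu}, except that the numerator there is $\log\log R+\log\log\log x$. Xu expected that the second term could be dropped. The case $R=2$ of Theorem~\ref{thm:upper} is the upper bound in \eqref{eq:harper}.

From martingale theory we quote only optional stopping and Doob's maximal inequality, both in finite time. From number theory we quote two standard facts. First, there is a constant $\beta$ such that for $z\ge2$,
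\begin{equation}\label{eq:primes}
\sum_{p<z}\frac1p=\log\log z+\beta+O\Big(\frac1{\log^2z}\Big),\qquad
\sum_{p<z}\frac{\log p}p\ll\log z;
\end{equation}
this follows from the prime number theorem \cite[Theorem 6.9]{MV}. Second, by the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, there is an absolute constant $B\ge1$ such that for $y\ge2$ and every interval $I$ of length $|I|\ge y^B$,
\begin{equation}\label{eq:sieve}
\#\{m\in I:\ p\mid m\implies p\ge y\}\asymp\frac{|I|}{\log y}.
\end{equation}

\subsection{The method and its sources}
As in \cite{HarperLow}, the problem is reduced to estimating $\E Z_N^{1/2}$, where $Z_k$ is the normalized mean square of the Euler product over $R\le p<R^{2^k}$. We use the streamlined form of this reduction from \cite{GW}, which builds on \cite{HarperTypical}, and arrange it to give both bounds at once. Three observations then shorten the main step.

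\begin{enumerate}
\item \emph{The change of measure is exact.} A normalized Euler factor is a Poisson kernel, hence the Jacobian of a M\"obius map. So under Harper's tilted measure the suitably normalized logarithm $X_k$ of the Euler product is exactly a centered random walk (Lemma~\ref{lem:walk}).
\item \emph{It suffices to stop the total mass.} For the upper bound we impose no pointwise barrier. We stop the martingale $Z_k$ at the first time $\tau$ when it exceeds $\lambda$. Doob's inequality then replaces the mesh and the union bound, and Cauchy--Schwarz bounds the mean of the positive part $X_\tau^+$ (Lemma~\ref{lem:truncated}).
\item \emph{Convexity replaces the ballot theorem.} For every stopping time, the probability that $\tau\ge m$ is at most the mean of $X_\tau^+$ divided by that of $X_m^+$ (Lemma~\ref{lem:stop}).
\end{enumerate}

Studying a positive martingale under the measure it defines is standard for branching random walks \cite{Lyons,AS}. Doob's inequality was applied to mean squares of Euler products in work on almost sure bounds, for example \cite{Mas}. Inequalities like (3), for first-passage times, appear in \cite{DSW}. For Theorem~\ref{thm:lower} we keep Xu's truncated second moment argument. Because of (1), it now needs only a constant one-sided barrier, whose probability is bounded in one line.

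\subsection*{Organization}
Section~\ref{s:upper} deduces Theorem~\ref{thm:upper} from two propositions. After the lemmas of Section~\ref{s:prep}, these are proved in Sections~\ref{s:reduction} and~\ref{s:mass}. Sections~\ref{s:lower} and~\ref{s:second} prove Theorem~\ref{thm:lower}, and Section~\ref{s:remarks} treats other moments. Implied constants are absolute unless a subscript indicates otherwise.

\section{Proof of Theorem~\ref{thm:upper}}\label{s:upper}

Write $S=\sum_{n\in\AR}f(n)$ and $a=1+\log\log R$, so that $a>1/2$. For integers $k\ge0$ and real $t$, put $y_k=R^{2^k}$ and
\[
\rho_p(t)=\frac{1-1/p}{|1-f(p)p^{-1/2-it}|^2},\qquad
M_k(t)=\prod_{R\le p<y_k}\rho_p(t),\qquad
H_k=\prod_{R\le p<y_k}\Big(1-\frac1p\Big)^{-1}.
\]
By \eqref{eq:primes}, $H_k\asymp\log y_k/\log R=2^k$. Our main object is
\[
Z_k=\int_\R M_k(t)\,d\mu(t),\qquad\text{where}\quad d\mu(t)=\frac{dt}{2\pi(\frac14+t^2)}.
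\]
Here $\mu$ is a probability measure, and $\E\rho_p(t)=1$. Thus $M_k(t)$ and $Z_k$ are positive martingales, starting from $1$, for the filtration $\CF_k=\sigma(f(p):R\le p<y_k)$.

The first proposition compares $S$ with $Z_N$. Its lower bound is kept for Section~\ref{s:lower}.

\begin{proposition}\label{prop:reduction}
There are absolute constants $K_0\ge2$ and $C>0$ with the following property. If $N\ge1$ is an integer and $K:=\log x/\log y_N\ge K_0$, then
\[
2^{-K}\big(\E Z_N^{1/2}-Ce^{-K/8}\big)^+\ll\frac{\E|S|}{\sqrt{|\AR|}}\ll\E Z_N^{1/2}+e^{-K/8}\log x.
\]
\end{proposition}

The second proposition supplies the cancellation.

\begin{proposition}\label{prop:upper}
For all $R\ge2$ and $N\ge1$, we have $\E Z_N^{1/2}\ll(a/\sqrt N)^{1/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Propositions~\ref{prop:reduction} and~\ref{prop:upper}]
Since $\E|S|\le\sqrt{|\AR|}$, we may assume that $\log\log R\le\sqrt{\log\log x}$. Take $N=\lfloor\log\log x\rfloor$. Then
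\[
K\ge\frac{(\log x)^{1-\log2}}{\log R}\ge(\log x)^{1/4}
\]
for large $x$. Hence $e^{-K/8}\log x$ is negligible, and the two propositions give the theorem.
\end{proof}

\section{Probabilistic preparations}\label{s:prep}

\subsection{Lower bounds from higher moments}
If $Y\ge0$ and $0<\E Y^2<\infty$, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E Y^{1/2}\ge\frac{(\E Y)^{3/2}}{(\E Y^2)^{1/2}}.
\end{equation}
The following consequence is well known.

\begin{lemma}\label{lem:few}
Let $P=\sum_m c_mf(m)$ be a finite sum with complex coefficients, in which each $m$ has at most $K$ prime factors counted with multiplicity. Then $\E|P|\ge2^{-K}(\sum_m|c_m|^2)^{1/2}$.
\end{lemma}

\begin{proof}
A product of two such integers has at most $4^K$ divisors. By orthogonality and Cauchy--Schwarz,
\[
\E|P|^4=\sum_\ell\Big|\sum_{mm'=\ell}c_mc_{m'}\Big|^2\le4^K\Big(\sum_m|c_m|^2\Big)^2.
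\]
Now apply \eqref{eq:holder} to $|P|^2$.
\end{proof}

\subsection{An exact random walk and a stopping inequality}
Fix $N\ge1$. For real $t$, define a probability measure by $d\P_t=M_N(t)\,d\P$, and write $\E_t$ for its expectation. The $f(p)$ remain independent under $\P_t$, because the density is a product. If $Y\ge0$ is $\CF_k$-measurable and $k\le N$, then $\E_tY=\E[M_k(t)Y]$. Put
\[
X_k=X_k(t)=\log\big(M_k(t)/H_k\big)\qquad(0\le k\le N).
\]

\begin{lemma}\label{lem:walk}
Under $\P_t$, the increments of $(X_k)$ are independent with mean zero. For $1\le k\le N$ we have $\E_tX_k^2\asymp k$ and $\E_tX_k^+\gg\sqrt k$.
\end{lemma}

\begin{proof}
For $R\le p<y_N$, write $r=p^{-1/2}$ and $z=f(p)p^{-it}$, and set
\begin{equation}\label{eq:mobius}
w_p=\frac{z-r}{1-rz},\qquad\text{so that}\qquad1+rw_p=\frac{1-r^2}{1-rz}.
\end{equation}
The map $z\mapsto w_p$ is a bijection of the unit circle, and its derivative has modulus $(1-r^2)/|1-rz|^2=\rho_p(t)$. This is also the density of $z$ under $\P_t$. So under $\P_t$ the $w_p$ are independent and uniform on the circle. By \eqref{eq:mobius},
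\[
X_k=\sum_{R\le p<y_k}\xi_p,\qquad
\xi_p=\log\Big|1+\frac{w_p}{\sqrt p}\Big|^2=-2\operatorname{Re}\sum_{j\ge1}\frac{(-w_p)^j}{jp^{j/2}}.
\]
The $\xi_p$ are uniformly bounded, with mean zero and variance $2\sum_{j\ge1}j^{-2}p^{-j}\asymp1/p$. We have $\sum_{y\le p<y^2}1/p\asymp1$ for all $y\ge2$, by \eqref{eq:primes} and, for bounded $y$, Bertrand's postulate. Therefore $\E_tX_k^2\asymp k$ and
\[
\E_tX_k^4\le3(\E_tX_k^2)^2+\sum_{R\le p<y_k}\E_t\xi_p^4\ll k^2.
\]
Applying \eqref{eq:holder} to $X_k^2$ gives $2\E_tX_k^+=\E_t|X_k|\gg\sqrt k$.
\end{proof}

\begin{lemma}\label{lem:stop}
If $\tau\le N$ is a stopping time for $(\CF_k)$ and $1\le m\le N$, then
\[
\P_t(\tau\ge m)\le\frac{\E_tX_\tau^+}{\E_tX_m^+}\ll\frac{\E_tX_\tau^+}{\sqrt m}.
\]
\end{lemma}

\begin{proof}
For $k<m$, the variable $X_m-X_k$ is independent of $\CF_k$, and $X_k$ has mean zero. So Jensen's inequality gives $\E_t(X_m-X_k)^+\le\E_tX_m^+$. Taking expectations in
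\[
X_m^+\le X_{\min(\tau,m)}^++\sum_{k<m}\one_{\tau=k}\,(X_m-X_k)^+,
\]
and using optional stopping for the submartingale $(X_k^+)$, we get
\[
\E_tX_m^+\le\E_tX_\tau^++\P_t(\tau<m)\,\E_tX_m^+.
\]
Rearrange and use Lemma~\ref{lem:walk}.
\end{proof}

\subsection{Mean value calculations}
We need one estimate for nearby points and one for distant points.

\begin{lemma}\label{lem:mean}
Let $t,u$ be real and $h=|t-u|$.
\begin{enumerate}
\item[(i)] If $1\le k\le N$ and $h\le1/\log y_k$, then $\E[M_k(t)^2/M_{k-1}(u)]\ll1$.
\item[(ii)] If $0\le k\le N$ and $1/\log y_k\le h\le1$, then $\E\prod_{y_k\le p<y_N}\rho_p(t)\rho_p(u)\ll1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the notation of \eqref{eq:mobius} and put $\theta=p^{i(t-u)}$. The expansion $\rho_p(t)=\sum_{j\in\Z}r^{|j|}z^j$ gives
\begin{equation}\label{eq:twopoint}
\E[\rho_p(t)\rho_p(u)]=\sum_{j\in\Z}p^{-|j|}\theta^j=1+\frac{2\cos(h\log p)}p+O\Big(\frac1{p^2}\Big).
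\end{equation}
In case (ii), partial summation from \eqref{eq:primes} shows that
\[
\sum_{y_k\le p<y_N}\frac{\cos(h\log p)}p=\int_{h\log y_k}^{h\log y_N}\frac{\cos v}v\,dv+O(1)=O(1),
\]
and the claim follows by independence.

For (i), note from \eqref{eq:mobius} that
\[
\frac{\rho_p(t)}{\rho_p(u)}=\Big|\frac{1-r\theta z}{1-rz}\Big|^2=\Big|1+(1-\theta)\frac{1+\sqrt p\,w_p}{p-1}\Big|^2.
\]
Since $w_p$ is uniform under $\P_t$ and $2\operatorname{Re}(1-\theta)=|1-\theta|^2$, we obtain
\[
\E\frac{\rho_p(t)^2}{\rho_p(u)}=\E_t\frac{\rho_p(t)}{\rho_p(u)}=1+\frac{2p|1-\theta|^2}{(p-1)^2}\le1+\frac{8h^2\log^2p}p.
\]
By \eqref{eq:primes}, the product of these factors over $R\le p<y_{k-1}$ is $O(1)$. By \eqref{eq:twopoint} with $u=t$, the remaining primes contribute $\prod_{y_{k-1}\le p<y_k}(1+O(1/p))\ll1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:reduction}}\label{s:reduction}

Take $K_0=2B+2$ and write $y=y_N$. By \eqref{eq:sieve}, $|\AR|\asymp x/\log R\asymp xH_N/\log y$. Let $\CD$ be the set of positive integers whose prime factors all lie in $[R,y)$, and let $T(u)=\sum_{d\in\CD,\,d\le u}f(d)$. Then $S=\sum_{m\in\CA_y(x)}f(m)T(x/m)$, and each $m$ here has at most $K$ prime factors. Condition on $\CF_N$, which fixes $T$. Lemma~\ref{lem:few} and Cauchy--Schwarz give
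\begin{equation}\label{eq:variance}
2^{-K}\,\E V^{1/2}\le\E|S|\le\E V^{1/2},\qquad\text{where}\quad V=\sum_{m\in\CA_y(x)}|T(x/m)|^2.
\end{equation}

We have $H_NM_N(t)=|\sum_{d\in\CD}f(d)d^{-1/2-it}|^2$, the series being absolutely convergent, and $\int e^{itv}\,d\mu(t)=e^{-|v|/2}$. Expanding the squares gives Parseval's identity in the form
\begin{equation}\label{eq:parseval}
H_NZ_N=\sum_{d,d'\in\CD}\frac{f(d)\overline{f(d')}}{\max(d,d')}=\int_1^\infty|T(u)|^2\,\frac{du}{u^2}.
\end{equation}

Put $U=\lceil x^{1/4}\rceil$ and write $V=V_0+V_1$, where $V_0$ contains the terms with $x/m<U$. For $1\le j<U$, the condition $\lfloor x/m\rfloor=j$ defines an interval of length $x/(j(j+1))\ge\sqrt x/2\ge y^B$. So \eqref{eq:sieve} and \eqref{eq:parseval} give
\begin{equation}\label{eq:main}
V_0\asymp\frac x{\log y}\sum_{1\le j<U}\frac{|T(j)|^2}{j(j+1)}=\frac x{\log y}\int_1^U|T(u)|^2\,\frac{du}{u^2}\asymp|\AR|\,(Z_N-J),
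\end{equation}
where $J=H_N^{-1}\int_U^\infty|T(u)|^2u^{-2}\,du$.

One application of Rankin's trick bounds both $J$ and $V_1$. With $\eta=1/\log y<3/4$,
\[
\Delta:=\sum_{d\in\CD}\frac1{\max(d,U)}\le U^{-\eta}\sum_{d\in\CD}d^{\eta-1}
=U^{-\eta}H_N\prod_{R\le p<y}\Big(1+\frac{p^\eta-1}{p-p^\eta}\Big)\ll e^{-K/4}H_N,
\]
because each factor in the product is $1+O(\eta\log p/p)$. Now $\E|T(u)|^2=\#\{d\in\CD:d\le u\}$, which is at most $u\Delta$ when $u\ge U$. Hence
\begin{equation}\label{eq:tails}
\E J=\frac\Delta{H_N}\ll e^{-K/4},\qquad
\E V_1\le\sum_{m\le x/U}\frac{x\Delta}m\ll|\AR|\,e^{-K/4}\log^2x.
\end{equation}
The upper bound follows from \eqref{eq:variance}, \eqref{eq:main} and \eqref{eq:tails}, since $\E V^{1/2}\le\E V_0^{1/2}+(\E V_1)^{1/2}$. So does the lower bound, since $V\ge V_0$ and $\E(Z_N-J)^{1/2}\ge\E Z_N^{1/2}-(\E J)^{1/2}$. \qed

\section{Proof of Proposition~\ref{prop:upper}}\label{s:mass}

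Let $Z^*=\max_{0\le k\le N}Z_k$, so that $Z^*\ge1$. The next lemma is the core of the argument.

\begin{lemma}\label{lem:truncated}
For every $\lambda\ge1$, we have $\E[Z_N\one_{Z^*\le\lambda}]\ll(a+\log\lambda)/\sqrt N$.
\end{lemma}

\begin{proof}[Deduction of Proposition~\ref{prop:upper}]
Doob's inequality gives $\P(Z^*\ge e^j)\le e^{-j}$. We split according to $e^j\le Z^*<e^{j+1}$, much as \cite{HarperLow,SZ} split according to the height of a barrier. By Cauchy--Schwarz,
\[
\E Z_N^{1/2}\le\sum_{j\ge0}\Big(e^{-j}\,\E[Z_N\one_{Z^*\le e^{j+1}}]\Big)^{1/2}
\ll\sum_{j\ge0}e^{-j/2}\Big(\frac{a+j+1}{\sqrt N}\Big)^{1/2}\ll\Big(\frac a{\sqrt N}\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:truncated}]
Let $\tau$ be the first $k\le N$ with $Z_k>\lambda$, or $N$ if there is none. Then $\tau\ge1$ and $Z_{\tau-1}\le\lambda$. Put $A(t)=\E_tX_\tau(t)^+$, which is finite. By Lemma~\ref{lem:stop},
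\begin{equation}\label{eq:stopped}
\E[Z_N\one_{Z^*\le\lambda}]\le\int_\R\P_t(\tau=N)\,d\mu(t)\ll\frac1{\sqrt N}\int_\R A(t)\,d\mu(t).
\end{equation}

To bound $A(t)$, we compare the walk with the total mass. For $1\le k\le N$, let $I=[t,t+1/\log y_k]$. This interval has length less than $1$, so $1/\mu(I)\ll(1+t^2)\log y_k$. Cauchy--Schwarz gives $\mu(I)^2\le Z_{k-1}\int_IM_{k-1}(u)^{-1}\,d\mu(u)$. Hence, by Lemma~\ref{lem:mean}(i),
\[
\E_t\frac{e^{X_k}}{Z_{k-1}}=\frac1{H_k}\,\E\frac{M_k(t)^2}{Z_{k-1}}
\le\frac1{H_k\,\mu(I)^2}\int_I\E\frac{M_k(t)^2}{M_{k-1}(u)}\,d\mu(u)\ll(1+t^2)\log R.
\]
Since $Z_{\tau-1}\le\lambda$, it follows that
\[
\E_t\frac{e^{X_\tau}}{\tau^2}\le\lambda\sum_{k=1}^N\frac1{k^2}\,\E_t\frac{e^{X_k}}{Z_{k-1}}\ll\lambda(1+t^2)\log R.
\]
Now $X_\tau^+\le\log(1+e^{X_\tau}/\tau^2)+2\log\tau$. So Jensen's inequality yields
\[
A(t)\le a+\log\lambda+\log(1+t^2)+O(1)+2\,\E_t\log\tau.
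\]
For the last term we use Lemma~\ref{lem:stop} again:
\[
\E_t\log\tau\le\sum_{m=1}^N\frac{\P_t(\tau\ge m)}m\le\sum_{m=1}^N\frac{\P_t(\tau\ge m)^{1/2}}m\ll\sum_{m\ge1}\frac{A(t)^{1/2}}{m^{5/4}}\ll A(t)^{1/2}.
\]
Thus $2\,\E_t\log\tau\le A(t)/2+O(1)$, and so $A(t)\ll a+\log\lambda+\log(1+t^2)$. As $\log(1+t^2)$ is $\mu$-integrable, the lemma follows from \eqref{eq:stopped}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{s:lower}

With Proposition~\ref{prop:reduction} in hand, we only need a counterpart to Proposition~\ref{prop:upper}.

\begin{proposition}\label{prop:lower}
For each $\kappa>0$ there is $\delta>0$ such that $\E Z_N^{1/2}\ge\delta$ whenever $N\ge1$ and $\log\log R\ge\kappa\sqrt N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Proposition~\ref{prop:lower}]
Let $\delta$ correspond to $\kappa=c/2$. Choose $K_1\ge K_0$, depending only on $c$, with $Ce^{-K_1/8}\le\delta/2$. If $\log x/\log R<2K_1$, then each element of $\AR$ has at most $2K_1$ prime factors, and Lemma~\ref{lem:few} gives the theorem.

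Otherwise there is an integer $N\ge1$ for which $K=\log x/(2^N\log R)$ lies in $[K_1,2K_1)$. Then $2^N\le\log x$, so $N\le2\log\log x$ and $\log\log R\ge\kappa\sqrt N$. Propositions~\ref{prop:reduction} and~\ref{prop:lower} now give $\E|S|\gg4^{-K_1}\delta\sqrt{|\AR|}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{s:second}

Put $b=\frac12\log\log R\ge\frac\kappa2\sqrt N$. Let $G_t$ be the event that $X_k(t)\le b$ for all $k\le N$, and set
\[
W=\int_0^1\one_{G_t}M_N(t)\,dt.
\]
Then $W\ll Z_N$. By \eqref{eq:holder}, it suffices to prove that $\E W\gg_\kappa1$ and $\E W^2\ll_\kappa1$.

For the first moment we use the one-sided Kolmogorov inequality \cite{Marshall}, whose proof is as follows. Let $\tau$ be the first $k\le N$ with $X_k(t)>b$, or $N$ if there is none. On $G_t$ we have $\tau=N$, and off $G_t$ we have $b-X_\tau<0$. By Lemma~\ref{lem:walk}, optional stopping and Cauchy--Schwarz,
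\[
b=\E_t[b-X_\tau]\le\E_t[\one_{G_t}(b-X_N)]\le\P_t(G_t)^{1/2}\big(b^2+O(N)\big)^{1/2}.
\]
Hence $\E W=\int_0^1\P_t(G_t)\,dt\gg_\kappa1$.

For the second moment, assign to each pair $(t,u)\in[0,1]^2$ the least $k\in\{0,\dots,N\}$ with $|t-u|\ge1/\log y_k$, or $k=N$ if there is none. In all cases $\E\prod_{y_k\le p<y_N}\rho_p(t)\rho_p(u)\ll1$, either by Lemma~\ref{lem:mean}(ii) or because the product is empty. In particular, the pairs with $k=0$ contribute $O(1)$ to $\E W^2$.

The pairs with a given $k\ge1$ satisfy $|t-u|<1/\log y_{k-1}$, so they form a set of area $O(2^{-k}/\log R)$. On $G_t$ we have $M_k(t)\le e^bH_k$. For these pairs, independence therefore gives
\[
\E[\one_{G_t}M_N(t)M_N(u)]\le e^bH_k\cdot\E M_k(u)\cdot\E\prod_{y_k\le p<y_N}\rho_p(t)\rho_p(u)\ll e^b2^k.
\]
Summing over $k$, we conclude that
\[
\E W^2\ll1+\frac{Ne^b}{\log R}=1+Ne^{-b}\le1+Ne^{-\kappa\sqrt N/2}\ll_\kappa1,
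\]
which proves the proposition. \qed

\section{Concluding remarks}\label{s:remarks}

\subsection{Other low moments}
In \cite[Section 2]{Xu} the upper bound is proved for the $2q$-th moment when $1/2\le q\le9/10$. Our argument covers all $0<q<1$ uniformly. Split $Z^*$ at the points $\lambda_j=e^{j/(1-q)}$. H\"older's inequality, Doob's inequality and Lemma~\ref{lem:truncated} give
\[
\E Z_N^q\le\sum_{j\ge0}e^{-j}\big(\E[Z_N\one_{Z^*\le\lambda_{j+1}}]\big)^q\ll\Big(\frac{a+(1-q)^{-1}}{\sqrt N}\Big)^q.
\]
Conditioning as in Section~\ref{s:reduction} gives $\E|S|^{2q}\le\E V_0^q+(\E V_1)^q$, and trivially $\E|S|^{2q}\le|\AR|^q$. Using \eqref{eq:main} and \eqref{eq:tails}, with $N$ chosen as in Section~\ref{s:upper}, we find that
\[
\E|S|^{2q}\ll|\AR|^q\min\Big\{1,\frac{\log\log R+(1-q)^{-1}}{\sqrt{\log\log x}}\Big\}^q.
\]
For $R=2$ this is the Steinhaus upper bound of \cite{HarperLow}, including its dependence on $q$.

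\subsection{Limits of the argument}
Like \cite{Xu}, we prove no matching lower bound when $\log\log R=o(\sqrt{\log\log x})$. In particular we do not recover the lower bound in \eqref{eq:harper}. Also, the substitution \eqref{eq:mobius} is special to the uniform law on the circle, so the Rademacher case would require a replacement for Lemma~\ref{lem:walk}.

\end{document}
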